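\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ess}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Brownian motion feels the shape of every surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion runs on an unknown closed Riemannian surface, and we observe only whether it lies in an unknown open set, which is neither null nor of full measure. We prove that this signal almost surely determines both the surface and the set up to Riemannian coverings, an ambiguity which cannot be removed. No drift, genericity or boundary regularity is needed, and the indicator may be replaced by any non-constant bounded semicontinuous function. In higher dimensions the same holds unless the function is constant along an equidistant decomposition with leaves of positive dimension. Such exceptions do occur from dimension three on.

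\medskip\noindent\textbf{Keywords}: Scenery reconstruction problem; Brownian motion on manifolds; submetry; unique continuation.
\end{abstract}

\section{Introduction}

\subsection{Background}

A random process moves through a space whose points are colored by a function $f$, called the scenery. An observer sees only the \emph{trace}, that is, the values of $f$ along the path. The scenery reconstruction problem is to recover $f$ from the trace.

The problem has been studied mostly for random sceneries on $\Z$ and $\Z^2$ \cite{BK,LoM,Mat}; see \cite{dHS} for a survey. On a compact space one can hope to recover \emph{every} scenery. Matzinger and Lember \cite{ML} gave a Fourier criterion for this on cycles, and Finucane, Tamuz and Yaari \cite{FTY} studied it on finite Abelian groups. Gross carried the criterion to the continuum, and deduced the following.

\begin{thm}[\cite{Gro}]
Let $B_t$ be Brownian motion on the flat torus $\T^d$, with a drift whose coordinates are rationally independent. Every open set $\Omega$ with boundary of measure zero can be reconstructed from $\one_\Omega(B_t)$ up to translation. For $d=1$ the drift can be dropped, at the price of a reflection.
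\end{thm}

In these results the space is a group, and is known in advance. (For unknown finite graphs, see the recent paper \cite{GR}.) Gross asked whether reconstruction is possible on general compact Riemannian manifolds. He also asked about symmetric processes, boundaries of positive measure, and functions other than indicators \cite[Section 6]{Gro}.

The closest earlier work on unknown manifolds belongs to the boundary control method for inverse problems \cite{BelK,KKL}. Belishev \cite{Bel} showed that a generic manifold with boundary is determined by the unitary equivalence class of its minimal Laplacian, by using waves to generate metric neighborhoods of sets. For symmetric manifolds his construction yields only a quotient; for a ball it yields a segment \cite{Bel0}.

\subsection{Results}

We answer the question on manifolds for Brownian motion without drift, completely in dimension two and up to an explicit exceptional class in higher dimensions. The manifold is reconstructed together with the scenery.

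Throughout, a \emph{manifold} is a smooth, closed, connected Riemannian manifold $M$, and $B_t$ is the Brownian motion generated by $\Delta/2$. A \emph{scenery} is a bounded lower semicontinuous function $f:M\to\R$, such as a continuous function or the indicator of an arbitrary open set. For a Borel set $E$, let $E^\ess$ be its essential support, the closed set of points all of whose neighborhoods meet $E$ in positive measure. After changing $f$ on a null set, we always assume that
\begin{equation}\label{eq:normal}
f(p)=\inf\{c\mid p\in\{f\le c\}^\ess\}.
\end{equation}
The right hand side is again a scenery. It equals $f$ almost everywhere, because a closed set differs from its essential support by a null set.

\begin{defn}
Two pairs $(M,f)$ and $(M',f')$ are \emph{indistinguishable} if their traces, started from the normalized volume, have the same finite-dimensional distributions. They are \emph{equivalent} if some isometry between the universal covers of $M$ and $M'$ carries the lift of $f$ to the lift of $f'$.
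\end{defn}

Brownian motion lifts to covers, so equivalent pairs produce traces with the same law from suitable starting points. The following is therefore the most that one can ask for.

\begin{defn}
A family $\mathcal F$ of pairs is \emph{reconstructible} if there is a map $R$ from traces to pairs such that, for every $(M,f)\in\mathcal F$ and every starting point, $R\big((f(B_t))_{t\ge0}\big)$ is almost surely equivalent to $(M,f)$.
\end{defn}

Our main theorem says that in dimension two nothing else goes wrong.

\begin{thm}[Reconstruction on surfaces]\label{thm:surfaces}
The family of all pairs $(M,f)$, with $M$ a surface and $f$ a non-constant scenery, is reconstructible. Two such pairs are indistinguishable if and only if they are equivalent.
\end{thm}

For example, the times spent by Brownian motion in a single small disc of a Riemannian $2$-sphere determine the entire metric of the sphere, and the position of the disc, up to isometry.

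To describe higher dimensions, recall that a \emph{submetry} is a surjection $\pi:M\to X$ onto a metric space such that
\[
d(p,\pi^{-1}(x))=d_X(\pi(p),x)\qquad\text{for all }p\in M,\ x\in X.
\]
Submetries are the same as decompositions of $M$ into closed equidistant sets. Examples are Riemannian submersions and quotients by compact groups of isometries. We call $(M,f)$ \emph{foliated} if $f$ is constant on the fibers of some submetry which has an infinite fiber.

\begin{thm}[Common quotient]\label{thm:quotient}
Let $(M,f)$ and $(M',f')$ be indistinguishable pairs of any dimensions. There are a compact metric space $X$, a function $F:X\to\R$, and submetries $\pi:M\to X$ and $\pi':M'\to X$, such that $f=F\circ\pi$, $f'=F\circ\pi'$, and the two normalized volumes have the same image in $X$.
\end{thm}

\begin{thm}[General reconstruction]\label{thm:general}
Suppose that $(M,f)$ is not foliated, and that $(M',f')$ is indistinguishable from it. Then $\dim M'\ge\dim M$, and if the dimensions are equal, the pairs are equivalent. In particular, the family of all non-foliated pairs, of all dimensions, is reconstructible.
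\end{thm}

The hypothesis can sometimes be checked near a single point. Say that an open set has a \emph{corner} if in some smooth chart it coincides with the orthant $(0,\infty)^n$ near the origin.

\begin{cor}\label{cor:corner}
The family of all pairs $(M,\one_\Omega)$, with $M$ of any dimension and $\Omega$ an open set with a corner, is reconstructible.
\end{cor}

Theorem \ref{thm:surfaces} fails in dimension three. Indeed, a function of the first coordinate has the same trace on $S^1\times S^2$ as on $\T^3$. In this example both Brownian motions project to the same Markov process on a common quotient. One might expect that to be the only mechanism, but it is not.

\begin{prop}\label{prop:three}
There are a scenery $f$ and a one-parameter family of real-analytic metrics $g_\theta$ on $\T^3$ such that the pairs $((\T^3,g_\theta),f)$ are mutually indistinguishable, but no two of them have a common quotient, as in Theorem \ref{thm:quotient}, on which the Brownian motions project to the same Markov process.
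\end{prop}

\begin{rem}
We do not classify the foliated pairs in dimensions three and higher, and we do not treat arbitrary measurable sceneries. As in \cite{Gro}, reconstruction uses the whole infinite trace, and no rate is claimed.
\end{rem}

We begin, like \cite{ML,Gro}, with the temporal correlations of the trace. They yield an operator which intertwines the two Laplacians and the two sceneries, in the manner of the realization theory of hidden Markov chains \cite{BlK}. Belishev's idea of growing sets by waves then leads to Theorem \ref{thm:quotient}.

The main difficulty in Theorem \ref{thm:surfaces} is the foliated case, which occurs even without symmetry. For instance, take any metric $dr^2+h(r,y)^2dy^2$ on a torus, with $f$ a function of $r$. Distance functions then reveal only $r$, and we must recover the dependence of $h$ on $y$ by other means. We do this with the following lemma.

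Let $I\ni0$ be an open interval, and let $\Gamma$ be a finite union of circles with length element $dy$. A \emph{band} over $\Gamma$ is a smooth map $r\mapsto h_r$ from $I$ to $L^\infty(\Gamma)$ such that $h_0=1$ and each $h_r$ is bounded below by a positive constant. Put $\psi=\sqrt h$ and $W=\partial_r^2\psi/\psi$. Let $A_r$ be the self-adjoint operator on $L^2(\Gamma)$ with quadratic form
\begin{equation}\label{eq:form}
q_r(v)=\int_\Gamma\Big(h_r^{-1}\,|\partial_y(v/\psi_r)|^2+W_r|v|^2\Big)dy,\qquad v\in\psi_rH^1(\Gamma).
\end{equation}
Subscripts $r$ denote slices, and primes always refer to the second object, never to derivatives.

\begin{lem}[Band rigidity]\label{lem:band}
Let $h,h'$ be bands over $\Gamma,\Gamma'$, with the same interval $I$. Suppose that a bounded operator $V:L^2(\Gamma)\to L^2(\Gamma')$ and a constant $c>0$ satisfy
\[
VA_r\subseteq A'_rV,\qquad V\psi_r=c\,\psi'_r,\qquad V^*\psi'_r=c^{-1}\psi_r\qquad\text{for all }r\in I.
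\]
Then there are components $\Gamma_1\subseteq\Gamma$ and $\Gamma_1'\subseteq\Gamma'$ on which one of the following holds.
\begin{enumerate}
\item[(a)] For suitable orientations and origins, $h_r$ and $h'_r$ coincide as periodic functions on $\R$, for every $r$.
\item[(b)] Neither $h$ nor $h'$ depends on $y$, and $W=W'$.
\end{enumerate}
\end{lem}

Section \ref{sec:general} proves Theorems \ref{thm:quotient} and \ref{thm:general} and Corollary \ref{cor:corner}. Section \ref{sec:surfaces} deduces Theorem \ref{thm:surfaces} from Lemma \ref{lem:band}. The three-dimensional example is in Section \ref{sec:example}, the proof of the lemma is in Section \ref{sec:band}, and Section \ref{sec:open} lists some questions.

\section{General reconstruction}\label{sec:general}

\subsection{Notation and temporal correlations}

All $L^2$ spaces on manifolds use the Riemannian volume. Let $P_t=e^{t\Delta/2}$, and let $e=\vol(M)^{-1/2}\one_M$. A \emph{word} is a finite product $w$ of the operators $P_t$ and multiplication by $f$. The \emph{temporal correlations} $\ip{we}{e}$ are the mixed moments of the stationary trace. Thus two pairs are indistinguishable exactly when their temporal correlations agree.

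Brownian motion on $M$ is mixing, and $B_1$ has a density. By the ergodic theorem, from any starting point, $\ip{we}{e}$ is almost surely the limit of the corresponding sample averages along the trace. This holds simultaneously for all words with rational times, and the other correlations follow by continuity. In particular, equivalent pairs are indistinguishable. Moreover, a family is reconstructible as soon as any two indistinguishable members are equivalent: let $R$ compute the correlations and return a member which has them.

Now fix indistinguishable pairs $(M,f)$ and $(M',f')$. It is convenient to work on the disjoint union $N=M\sqcup M'$. We write $\Delta$ and $f$ for the Laplacian and the scenery of $N$, and measure distances within components.

\begin{lem}
There is a unitary involution $S$ of $L^2(N)$ which commutes with $\Delta$ and $f$ and satisfies $Se=e'$.
\end{lem}

\begin{proof}
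Let $H$ and $H'$ be the closed spans of the vectors $we$ and $we'$, respectively. The adjoint of a word is a word, so $\ip{w_1e}{w_2e}=\ip{w_1e'}{w_2e'}$. Hence $we\mapsto we'$ extends to a unitary map $H\to H'$. Let $S$ be this map on $H$, its inverse on $H'$, and the identity on $(H\oplus H')^\perp$. All three subspaces are invariant under the self-adjoint operators $f$ and $P_t$, and $S$ commutes with these operators on each subspace.
\end{proof}

Call a bounded real Borel function on $N$ \emph{matched} if multiplication by it commutes with $S$. Call a set matched if its indicator is. Matched functions form an algebra which contains $f$, and which is closed under bounded pointwise limits and under composition with bounded Borel functions $\varphi$. If $u$ is matched, then
\begin{equation}\label{eq:law}
\ip{\varphi(u)e}{e}=\ip{\varphi(u)Se}{Se}=\ip{\varphi(u)e'}{e'}.
\end{equation}
So $u$ has the same distribution on $M$ and on $M'$.

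\subsection{Waves detect distances}

We use two unique continuation theorems.

\begin{itemize}
\item (Tataru \cite{Tat}; see also \cite{KKL}.) Suppose that a solution of the wave equation on $(-r,r)\times M$ vanishes on $(-r,r)\times O$, with $O$ open. Then at time $0$ it vanishes on $\{d(\cdot,O)<r\}$. For the $L^2$-valued solutions below, one reduces to smooth solutions by mollifying in time.
\item (Logunov and Malinnikova \cite{LM}.) Let $\mathbb B_\rho$ denote a Euclidean ball of radius $\rho$. Suppose that $\operatorname{div}(a\nabla v)=0$ in $\mathbb B_2$, where $a$ is symmetric, uniformly elliptic and Lipschitz. If $G\subseteq\mathbb B_1$ and $|G|\ge|\mathbb B_1|/4$, then
\begin{equation}\label{eq:LM}
\sup_{\mathbb B_1}|v|\le C\Big(\sup_G|v|\Big)^\gamma\Big(\sup_{\mathbb B_2}|v|\Big)^{1-\gamma}.
\end{equation}
Here $C$ and $\gamma\in(0,1)$ depend only on the dimension and on bounds for the ellipticity and Lipschitz constants.
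\end{itemize}

For open sets the next lemma is the basis of the boundary control method. We pass to measurable sets by the Gaussian transform familiar from control theory \cite{Rob}.

\begin{lem}\label{lem:wave}
Let $E\subseteq M$ be a Borel set of positive measure, let $r>0$ and $u\in L^2(M)$, and put $w(t)=\cos(t\sqrt{-\Delta})u$. Then $\one_Ew(t)=0$ for all $|t|<r$ if and only if $u=0$ almost everywhere on $\{d(\cdot,E^\ess)<r\}$.
\end{lem}

\begin{proof}
The ``if'' direction is finite speed of propagation. For the converse, let $p$ be a Lebesgue density point of $E$, let $0<\varepsilon<r$, and let $|s|\le r-\varepsilon$. For $\lambda\ge1$ define
\[
v(\sigma,\cdot)=\sqrt{\frac{\lambda}{2\pi}}\int_\R e^{-\lambda(s+i\sigma-t)^2/2}\,w(t)\,dt
=\cos\big((s+i\sigma)\sqrt{-\Delta}\big)e^{\Delta/2\lambda}u .
\]
This function is harmonic on $\R\times M$. The integral formula gives
\[
\|v(\sigma,\cdot)\|\le e^{\lambda\sigma^2/2}\|u\|,\qquad
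\|\one_Ev(\sigma,\cdot)\|\le2e^{\lambda(\sigma^2-\varepsilon^2)/2}\|u\|.
\]
Consider coordinate balls $\mathbb B_\rho$ around $(0,p)$, and let $C_\rho$ denote constants independent of $\lambda$. The first bound and interior estimates on $\mathbb B_{3\rho}$ give $|v|\le C_\rho e^{9\lambda\rho^2/2}$ on $\mathbb B_{2\rho}$. For small $\rho$, the set $\R\times E$ fills at least half of $\mathbb B_\rho$. By the second bound and Chebyshev's inequality, $|v|\le C_\rho e^{\lambda(\rho^2-\varepsilon^2)/2}$ on at least a quarter of $\mathbb B_\rho$.

After rescaling $\mathbb B_\rho$ to unit size, the ellipticity and Lipschitz constants stay bounded as $\rho\to0$. So \eqref{eq:LM} applies to the real and imaginary parts of $v$ with $\gamma$ independent of $\rho$, and
\[
\sup_{\mathbb B_\rho}|v|\le C_\rho e^{\lambda(9\rho^2-\gamma\varepsilon^2)/2}.
\]
Fix $\rho$ with $9\rho^2<\gamma\varepsilon^2$, and let $\lambda\to\infty$. Since $v(0,\cdot)\to w(s)$ in $L^2$, the function $w(s)$ vanishes on a neighborhood of $p$ which does not depend on $s$. By Tataru's theorem, $u=0$ within distance $r-\varepsilon$ of $p$. This suffices, because $\varepsilon$ is arbitrary and density points are dense in $E^\ess$.
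\end{proof}

\subsection{Proof of Theorem \ref{thm:quotient}}

We prove a more precise statement, which will be needed for surfaces.

\begin{prop}\label{prop:X}
There are a compact metric space $X$ and a map $\pi:N\to X$ with the following properties.
\begin{enumerate}
\item[(i)] The restrictions of $\pi$ to $M$ and $M'$ are submetries, and send the normalized volumes to the same measure.
\item[(ii)] Every bounded real Borel function of $\pi$ is matched.
\item[(iii)] The essential support of every matched set is a union of fibers of $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be a matched set of positive measure. By \eqref{eq:law} it has positive measure in both components. The space
\[
\{u\in L^2(N)\mid\one_E\cos(t\sqrt{-\Delta})u=0\text{ for all }|t|<r\}
\]
is invariant under $S$. By Lemma \ref{lem:wave}, it is the space of functions supported in $\{d(\cdot,E^\ess)\ge r\}$. Hence this set is matched for every $r$. Integrating in $r$, we find that
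\begin{equation}\label{eq:dist}
d(\cdot,E^\ess)\text{ is matched.}
\end{equation}

Let $\mathcal A$ be the algebra of continuous matched functions. Let $\pi:N\to X$ be the quotient map which identifies points not separated by $\mathcal A$. Then $X$ is compact and metrizable, and $\mathcal A=\{\varphi\circ\pi\mid\varphi\in C(X)\}$ by the Stone--Weierstrass theorem. Taking bounded pointwise limits gives (ii), and \eqref{eq:dist} gives (iii). By \eqref{eq:law}, the two normalized volumes have the same image in $X$. Comparing supports, $\pi(M)=\pi(M')=X$.

Fix $x\in X$, and take decreasing open neighborhoods $O_j$ whose closures shrink to $x$. The sets $\pi^{-1}(O_j)$ are open and matched, so $d(\cdot,\pi^{-1}(O_j))\in\mathcal A$ by \eqref{eq:dist}. By compactness these functions converge uniformly to $d(\cdot,\pi^{-1}(x))$. Hence there is a function $d_X$ on $X\times X$ such that
\[
d(p,\pi^{-1}(x))=d_X(\pi(p),x)\qquad\text{for all }p\in N.
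\]
Thus $d_X(x,y)$ is the distance between the two fibers, measured in either $M$ or $M'$, and it is attained from every point of either fiber. It follows that $d_X$ is a metric. It induces the topology of $X$, since $\pi$ is $1$-Lipschitz for it and $N$ is compact. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
The sets $\{f\le c\}\subseteq N$ are matched. By (iii) and \eqref{eq:normal}, $f$ is constant on the fibers of $\pi$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:corner}}

The base $X$ of a submetry from an $n$-dimensional manifold is an Alexandrov space of integer dimension at most $n$ \cite{BGP}. By \cite[Theorem 1.2]{Lan}, the following are equivalent: the fibers are finite; $\dim X=n$; the space $X$ is an $n$-dimensional Riemannian orbifold and the submetry is a Riemannian orbifold covering. Also, an orbifold covering by a simply connected manifold is universal (Thurston; see \cite[Section 2.2]{Lan}). Consequently,
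\begin{equation}\label{eq:full}
\text{if }\dim X=\dim M=\dim M'\text{ in Theorem \ref{thm:quotient}, then the pairs are equivalent.}
\end{equation}
Indeed, the universal covers of $M$ and $M'$ are then both universal coverings of $X$. So there is an isometry between them which commutes with the projections to $X$, and it preserves the scenery.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $(M,f)$ is not foliated, $\pi$ has finite fibers. Hence $\dim M=\dim X\le\dim M'$. In the case of equality, apply \eqref{eq:full}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corner}]
We show that $(M,\one_\Omega)$ is not foliated. The normalization \eqref{eq:normal} does not change $\Omega$ near the corner. Let $\pi:M\to X$ be a submetry for which $\Omega$ is \emph{saturated}, that is, a union of fibers. The distance to a saturated set is a $1$-Lipschitz function of $\pi$, so closures of saturated sets are saturated.

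For a closed saturated set $\Sigma$, let $\Cut(\Sigma)$ be the set of $p\notin\Sigma$ for which there is no $q\ne p$ with
\[
d(q,\Sigma)=d(p,\Sigma)+d(p,q).
\]
This set is saturated. Indeed, if $q$ works for $p$, and $\tilde p$ lies in the fiber of $p$, then a point nearest to $\tilde p$ in the fiber of $q$ works for $\tilde p$. Define saturated sets
\[
\Sigma_{n-1}=\partial\Omega,\qquad\Sigma_{j-1}=\Sigma_j\cap\overline{\Cut(\Sigma_j)}\quad(j=n-1,\dots,1).
\]
Near the corner, $\Sigma_j$ is the union of the closed $j$-dimensional faces of the orthant. We check this by downward induction. Near an interior point of a $j$-face there are no cut points, by the tubular neighborhood theorem. At a point of a $(j-1)$-face, the tangent cone of $\Sigma_j$ is not convex. Hence arbitrarily close points have two nearest points in $\Sigma_j$ \cite[Theorem 4.8]{Fed}, and such points lie in $\Cut(\Sigma_j)$.

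Now let $p$ have coordinates $(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$, with $\varepsilon$ small. Its nearest point in $\Sigma_j$ lies in the interior of the face spanned by the first $j$ axes. So the functions $d(\cdot,\Sigma_0),\dots,d(\cdot,\Sigma_{n-1})$ are smooth near $p$. As $\varepsilon\to0$, their gradients at $p$ converge to the Gram--Schmidt orthonormalization of the coordinate vectors at the corner. These $n$ Lipschitz functions of $\pi$ therefore form a chart near $p$. Hence $\dim X=n$, and the fibers are finite.
\end{proof}

\section{Reconstruction on surfaces}\label{sec:surfaces}

Let $M$ and $M'$ be surfaces with indistinguishable non-constant sceneries, and take $X$ and $\pi$ from Proposition \ref{prop:X}. Then $X$ is not a point. If $\dim X=2$, we are done by \eqref{eq:full}. We may thus assume that $\dim X=1$, so that $X$ is a circle or a segment \cite{BGP}. We will produce the data required by Lemma \ref{lem:band}, on an interval long enough to cover both surfaces.

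\subsection{Normal coordinates}

Let $x:\R\to X$ be a unit speed path, starting at an interior point, which winds around the circle or is reflected at the ends of the segment. Let $I_0\ni0$ be the largest open interval on which $x$ avoids the endpoints. For the circle, $I_0=\R$.

Let $I_1\subseteq I_0$ be an open interval on which $x$ is injective, and regard $r=x^{-1}\circ\pi$ as a function on $B=\pi^{-1}(x(I_1))\subseteq N$. Locally, and up to additive constants, $r$ is both the distance from one fiber and minus the distance from another. It is therefore locally semiconcave and semiconvex, hence $C^{1,1}$. Its gradient lines are unit speed geodesics. In particular, the fiber $\Gamma=\pi^{-1}(x(0))\subseteq N$ is a finite union of closed $C^{1,1}$ curves, with Lipschitz unit normal $\nu=\nabla r$. Parametrize $\Gamma$ by arclength $y$, and set
\[
\Phi(r,y)=\exp_y(r\nu(y)),\qquad r\in\R.
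\]
For $r\in I_0$ this is the flow of a locally Lipschitz vector field. So $\Phi:I_1\times\Gamma\to B$ is a locally bi-Lipschitz homeomorphism, and $\pi(\Phi(r,y))=x(r)$.

For almost every $y$, the derivative $\partial_y\Phi$ is a normal Jacobi field. Thus the metric pulls back to $dr^2+h^2dy^2$, where
\[
\partial_r^2h+(K\circ\Phi)\,h=0,\qquad h_0=1,\qquad\partial_rh(0,\cdot)\in L^\infty(\Gamma),
\]
and $K$ is the Gaussian curvature. It follows that $r\mapsto h_r$ is smooth from $\R$ to $L^\infty(\Gamma)$, and that its restriction to $I_0$ is a band. We use the notation $\psi,W,q_r,A_r$ of \eqref{eq:form}. We also regard $e$ and $e'$ as locally constant functions on $\Gamma$.

\subsection{Separation of variables}

The map $u\mapsto v=\psi\cdot(u\circ\Phi)$ identifies $L^2(B)$ unitarily with $L^2(I_1;L^2(\Gamma))$. By Proposition \ref{prop:X}(ii), $S$ acts on this space and commutes with all bounded functions of $r$.

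\begin{prop}\label{prop:separate}
There is a unitary involution $S_0$ of $L^2(\Gamma)$, independent of $I_1$, such that $(Sv)(r)=S_0(v(r))$. For every $r\in I_0$,
\begin{equation}\label{eq:S0}
S_0\text{ commutes with }A_r,\qquad S_0(\psi_re)=\psi_re'.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the space of those $v$ which correspond to $H^1$ functions with compact support in $B$. Since $S$ commutes with $\Delta$ and with functions of $r$, it preserves both $\mathcal D$ and the Dirichlet form $\mathcal E$. Integration by parts in $r$ gives
\begin{equation}\label{eq:energy}
\mathcal E(v_1,v_2)=\int\Big(\ip{\partial_rv_1}{\partial_rv_2}+q_r(v_1(r),v_2(r))\Big)dr,\qquad v_1,v_2\in\mathcal D.
\end{equation}
Therefore
\[
\mathcal E(rv_1,v_2)-\mathcal E(v_1,rv_2)=-2\int\ip{\partial_rv_1}{v_2}\,dr .
\]
The left hand side is unchanged when $S$ is applied to both $v_1$ and $v_2$. So $S$ commutes with $\partial_r$ on $\mathcal D$. By mollifying $v/\psi$ in $y$, this extends to all compactly supported $v\in H^1(I_1;L^2(\Gamma))$.

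Because $S$ commutes with functions of $r$, it has the form $(Sv)(r)=S_r(v(r))$. Apply the previous paragraph to $v=\varphi(r)g(y)$, where $\varphi=1$ on a subinterval. This shows that $S_rg$ is constant in $r$ for each $g\in L^2(\Gamma)$. So $S_r=S_0$, and overlapping intervals give the same $S_0$. The identity $Se=e'$ gives the second part of \eqref{eq:S0}.

We now know that $S$ preserves the first term in \eqref{eq:energy}, so it also preserves the second. Over a relatively compact subinterval $I_2\subset I_1$, the elements of $\mathcal D$ supported in $I_2$ form an $S$-invariant form core for the direct integral of the $A_r$. Hence $S$ commutes with this direct integral, and $S_0$ commutes with $A_r$ for almost every $r$. Finally, for large $\lambda$ the resolvent
\begin{equation}\label{eq:resolvent}
(A_r+\lambda)^{-1}=\psi_r\big(-\partial_yh_r^{-1}\partial_y+(W_r+\lambda)h_r\big)^{-1}\psi_r
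\end{equation}
is norm continuous in $r$, since the middle operator is given by a coercive form on the fixed space $H^1(\Gamma)$. So the commutation holds for every $r$.
\end{proof}

\subsection{Crossing the ends of the segment}

Suppose that $X$ is a segment. Let $b$ be an endpoint of $I_0$, and let $L=\pi^{-1}(x(b))$. This compact set is nowhere dense and has positive reach \cite[Theorem 1.1]{KL}. Such a subset of a surface is a finite disjoint union of points, $C^{1,1}$ arcs and closed $C^{1,1}$ curves; see \cite[Section 8]{RZ}, which applies in charts by \cite{Ban}. On $I_0\times\Gamma$ the distance to $L$ is $|r-b|$. Hence the geodesics normal to $L$ are exactly the curves $\Phi(\cdot,y)$, and $\Gamma$ is identified with the unit normal bundle of $L$.

Let $Z\subseteq\Gamma$ be the set of normals at isolated points and at ends of arcs. It is a finite union of circles and nondegenerate closed intervals. On $Z$ we have $h_b=0$, and by the Jacobi equation $h_r/|r-b|$ is bounded above and below for $r$ near $b$. On $\Gamma\setminus Z$ the function $h_b$ is bounded below, because the normal exponential map of a compact $C^{1,1}$ curve is Lipschitz.

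Let $j$ be the involution of $\Gamma\setminus Z$ which exchanges opposite normals. It induces the unitary involution $Jv=|\partial_yj|^{1/2}\,v\circ j$ of $L^2(\Gamma\setminus Z)$. On $\Gamma\setminus Z$ we have
\begin{equation}\label{eq:reflect}
\Phi(2b-r,y)=\Phi(r,j(y)),\qquad\psi_{2b-r}=J\psi_r,
\end{equation}
the second identity holding as long as $h$ stays positive.

\begin{prop}\label{prop:ends}
Either $Z=\Gamma$, so that $L$ is finite, or $Z=\emptyset$ and $S_0$ commutes with $J$.
\end{prop}

\begin{proof}
For $u\in C^\infty(N)$, let $v_u(r)=\psi_r\cdot u(\Phi(r,\cdot))$, and write $t=|r-b|$. On $\Gamma\setminus Z$ the function $v_u$ is smooth through $r=b$. On $Z$ it is $t^{1/2}$ times a smooth function of $t$. So, as $r\to b$ in $I_0$, we have in $L^2(\Gamma)$
\[
v_u(r)=\alpha_0(u)+t^{1/2}\alpha_{1/2}(u)+t\,\alpha_1(u)+O(t^{3/2}),
\]
where $\alpha_0(u)$ and $\alpha_1(u)$ vanish on $Z$. By \eqref{eq:reflect}, $\alpha_0(u)$ is even and $\alpha_1(u)$ is odd with respect to $J$.

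The vectors $\alpha_0(u)$ are dense in the even subspace, because smooth functions are dense in $L^2$ of the curves of $L$. The vectors $\alpha_1(u)$ are dense in the odd subspace. To see this, take a smooth function $\varphi$ supported near an interior point of a curve, and let $u$ be $\varphi$ times the signed distance to that curve. Then $\alpha_1(u)=\pm\psi_b\varphi$ on the two sides, and such vectors span a dense subspace of the odd functions. This $u$ is $C^1$, and can be approximated by smooth functions in the $C^1$ norm, in which $\alpha_1$ is continuous.

Since $S$ commutes with $\Delta$, it preserves $C^\infty(N)$. Also $S_0v_u(r)=v_{Su}(r)$. Comparing expansions gives $S_0\alpha_i(u)=\alpha_i(Su)$. Thus $S_0$ preserves both the even and the odd subspace of $L^2(\Gamma\setminus Z)$. Being self-adjoint, it commutes with $\one_Z$ and with $J$.

It follows that the set $\Phi(I_0\times Z)$ is matched. Its essential support meets the fiber $\Gamma$ exactly in $Z$. By Proposition \ref{prop:X}(iii), $Z=\Gamma$ or $Z=\emptyset$.
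\end{proof}

If $Z=\emptyset$, then \eqref{eq:reflect} extends the band across $b$, with $A_{2b-r}=JA_rJ$. As $J$ commutes with $S_0$ and does not mix $M$ with $M'$, property \eqref{eq:S0} extends to the reflected interval. It holds at $r=b$ by the continuity of \eqref{eq:resolvent}.

We keep reflecting for as long as possible. Including the case of the circle, we arrive at an open interval $I\ni0$ on which $h$ is a band, \eqref{eq:S0} holds, and $\pi(\Phi(r,y))=x(r)$. There are two possibilities.

\begin{itemize}
\item \emph{No poles.} We have $I=\R$. After a period of the path $x$, the curves $\Phi(r,\Gamma_i)$ coming from the components $\Gamma_i$ of $\Gamma$ are permuted. Hence the length of each of them is a periodic function of $r$.
\item \emph{Two poles.} The interval $I$ is bounded, and at each of its ends $\Phi$ collapses every component of $\Gamma$ to a point. Near that point, $\Phi$ gives geodesic polar coordinates with a reparametrized angle.
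\end{itemize}

\subsection{Proof of Theorem \ref{thm:surfaces}}

Let $V$ be the block of $S_0$ which maps $L^2(\Gamma\cap M)$ to $L^2(\Gamma\cap M')$. By \eqref{eq:S0} and $S_0=S_0^*=S_0^{-1}$, it satisfies the hypotheses of Lemma \ref{lem:band}, with $c=(\vol M/\vol M')^{1/2}$. Let $\Gamma_1\subseteq M$ and $\Gamma_1'\subseteq M'$ be the components given by the lemma. Write $h$ and $h'$ for the bands over them.

We first show that alternative (b) implies (a). Under (b), the functions $\psi(r)$ and $\psi'(r)$ solve the same equation $\partial_r^2\psi=W\psi$. So their Wronskian $\omega$ is constant, and
\[
\partial_r(\psi'/\psi)=\omega/\psi^2.
\]
If there are no poles, then $h$ and $h'$ are constant multiples of the lengths of the corresponding curves. They are thus positive and periodic, which forces $\omega=0$. If there are poles, let $t$ be the distance of $r$ from an end of $I$. The Jacobi equation gives $h=\alpha t+O(t^3)$ and $h'=\alpha't+O(t^3)$, with $\alpha,\alpha'>0$, and these expansions can be differentiated. Hence
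\[
\omega=\frac{h\,\partial_rh'-h'\,\partial_rh}{2\sqrt{hh'}}=O(t^2),
\]
and again $\omega=0$. In both cases $\psi'/\psi$ is constant, and it equals $1$ at $r=0$. So we may assume (a), that is, $h=h'$ on $I\times\R$.

If there are no poles, lift $y$ to $\R$. Then $\Phi:\R\times\R\to M$ is a local homeomorphism. The pulled back metric is complete, since $h$ is bounded above and below on bounded intervals of $r$. So $\Phi$ is the universal covering of $M$, and likewise for $M'$. The identity in the coordinates $(r,y)$ is a locally bi-Lipschitz homeomorphism between the two universal covers, and it preserves the metric tensor almost everywhere. It is therefore an isometry.

If there are two poles, add a point at each end of $I\times\Gamma_1$. We obtain a sphere on which $\Phi$ is a local homeomorphism, so this sphere is the universal cover of $M$. The same holds for $M'$. At an end $b$ of $I$, the total angle is
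\[
\int_{\Gamma_1}|\partial_rh(b,y)|\,dy=2\pi=\int_{\Gamma'_1}|\partial_rh'(b,y)|\,dy .
\]
The integrands are the same positive function on $\R$, so $\Gamma_1$ and $\Gamma_1'$ have the same length. The identity in the coordinates $(r,y)$ therefore descends to the cylinders. It is an isometry as before, and it extends to the poles.

In both cases the isometry preserves $r$, and both lifted sceneries equal $F(x(r))$. The pairs are equivalent. Together with the observations at the start of Section \ref{sec:general}, this proves the theorem. \qed

\section{Example: dimension three}\label{sec:example}

The construction uses an operator with a finite-dimensional invariant subspace, of the kind known as quasi-exactly solvable \cite{Tur}.

\begin{proof}[Proof of Proposition \ref{prop:three}]
Use coordinates $(r,y,z)\in(\R/2\pi\Z)^3$, and let $f$ be the representative of $r$ in $[0,2\pi)$. Given analytic periodic functions $a_0,a_1,a_2$ of $r$ with $a_0>|a_1|$, define on $\T^2$
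\[
a=a_0+a_1\cos y,\qquad\mathcal H=\partial_r^2+\partial_y\,a\,\partial_y+a_2+2a_1\cos y .
\]
A direct computation shows that $\mathcal H$ preserves the functions $u_1(r)+u_2(r)\sqrt2\cos y$. It acts on $(u_1,u_2)$ as $\partial_r^2+Q(r)$, where
\[
Q=\begin{pmatrix}a_2&\sqrt2\,a_1\\ \sqrt2\,a_1&a_2-a_0\end{pmatrix}.
\]
The top eigenfunction $\varphi$ of $\mathcal H$ is positive, and its eigenvalue $\lambda$ is simple. It is not orthogonal to this reducing subspace, so it lies in it: $\varphi=\varphi_1+\varphi_2\sqrt2\cos y$. Normalize $\varphi$ in $L^2$, and consider the metric
\[
g=dr^2+a^{-1}dy^2+a\varphi^4dz^2 .
\]
Its volume density is $\varphi^2$. On functions independent of $z$, its Laplacian is $\varphi^{-1}(\mathcal H-\lambda)\varphi$. So the temporal correlations of $f$ are computed from the operator $\partial_r^2+Q-\lambda$, the scalar multiplier $f(r)$, and the vector $(\varphi_1,\varphi_2)$. They are unchanged if $Q$ is conjugated by a constant rotation.

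Start from $a_0=1$, $a_1=\frac12\cos r$, $a_2=0$, and conjugate $Q$ by the rotation through a small angle $\theta$. Every real symmetric matrix has the above form, and the condition $a_0>|a_1|$ persists. We obtain indistinguishable metrics $g_\theta$, with
\[
(\varphi_1,\varphi_2)=\rho(r)\big(\cos(\alpha(r)+\theta),\ \sin(\alpha(r)+\theta)\big)
\]
for functions $\rho,\alpha$ independent of $\theta$. The function $\alpha$ is not constant, because the matrices $Q(r)$ have no common eigenvector.

Suppose that for two values of $\theta$ the Brownian motions project to the same Markov process on a common quotient through which $f$ factors. Apply the generator to smooth functions of $r$. We see that the drift $\Delta r=2\partial_r\varphi/\varphi$ descends to the same function on the quotient in both cases. In particular, it has the same range on each level set of $r$. This range is the interval with endpoints
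\[
2\,\partial_r\log\rho-2\,\partial_r\alpha\cdot\tan\big(\alpha+\theta\pm\arctan\sqrt2\big).
\]
At a value of $r$ where $\partial_r\alpha\ne0$, both endpoints are strictly monotone in $\theta$, in the same direction. So the two values of $\theta$ are equal.
\end{proof}

\section{Proof of Lemma \ref{lem:band}}\label{sec:band}

We distinguish two cases, according to whether $V$ is compact. In the non-compact case we take a limit of $V$ at high frequencies, and the limit turns out to intertwine the functions $h_r$ themselves. The compact case is the phenomenon behind Section \ref{sec:example}. On a surface it is rigid, because the coefficient $h^{-2}$ of $A_r$ is a negative power of the vector $\psi_r$.

\subsection{The non-compact case}

We prove (a). The operator $A_0=-\partial_y^2+W_0$ has compact resolvent, and $V$ maps each of its eigenspaces into the eigenspace of $A_0'$ with the same eigenvalue. As $V$ is not compact, there are unit eigenvectors $\varphi_j,\varphi'_j$, with a common eigenvalue $\lambda_j\to\infty$, such that $|\ip{V\varphi_j}{\varphi_j'}|$ is bounded below.

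We have $\|(-\partial_y^2-\lambda_j)\varphi_j\|\le\|W_0\|_\infty$. So, up to an error $o(1)$, the vector $\varphi_j$ is a combination of exponentials $\chi_k=e^{iky}$ on the components of $\Gamma$, with $|k^2-\lambda_j|\le\lambda_j^{1/4}$. For large $j$ there are at most two such exponentials on each component. The same holds for $\varphi_j'$.

Pass to a subsequence and choose orientations. We obtain components $\Gamma_1,\Gamma_1'$, with frequency lattices $\Lambda,\Lambda'\subset\R$, and frequencies $k_j\in\Lambda$, $k_j'\in\Lambda'$ such that
\[
k_j\to\infty,\qquad k_j-k_j'\to0,\qquad\inf_j|\ip{V\chi_{k_j}}{\chi_{k_j'}}|>0.
\]
Replace $V$ by its block from $L^2(\Gamma_1)$ to $L^2(\Gamma_1')$, which still intertwines $A_r$ and $A'_r$. Normalize the measures on these circles to have mass one. Along a further subsequence, the operators $\chi_{-k_j'}V\chi_{k_j}$ converge weakly to an operator $G$, and $\ip{G\one}{\one}\ne0$.

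\medskip\noindent\emph{Step 1: $G$ is diagonal.} The intertwining at $r=0$ shows that $(k^2-k'^2)\ip{V\chi_k}{\chi_{k'}}$ is bounded uniformly in $k\in\Lambda$ and $k'\in\Lambda'$. Take $k=k_j+n$ and $k'=k_j'+n'$, and let $j\to\infty$. This gives $\ip{G\chi_n}{\chi_{n'}}=0$ for $n\ne n'$. Put $c_n=\ip{G\chi_n}{\chi_n}$ for $n\in\Lambda\cap\Lambda'$, and $c_n=0$ otherwise. Then $c_0\neq0$.

\medskip\noindent\emph{Step 2: $Gh_r=h'_rG$ for every $r$.} We claim that, in the strong operator topology,
\begin{equation}\label{eq:symbol}
\chi_{-k_j}\,(1+k_j^{-2}A_r)^{-1}\chi_{k_j}\longrightarrow(1+h_r^{-2})^{-1}.
\end{equation}
The bounded potential $W_r$ changes the left hand side by $O(k_j^{-2})$, and can be dropped. Introduce the coordinate $s$ with $ds=h_r\,dy$. The unitary map $v\mapsto v/\psi_r$ onto $L^2(ds)$ turns $A_r-W_r$ into $-\partial_s^2$. Moreover,
\[
(1-k^{-2}\partial_s^2)^{-1}w(s)=\frac12\int_\R e^{-|t|}\,w(s+t/k)\,dt .
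\]
The function $y(s)$ is Lipschitz, with derivative $1/h_r$ almost everywhere. So for $w\in L^2(ds)$ and fixed $t$,
\[
e^{ik(y(s+t/k)-y(s))}\,w(s+t/k)\longrightarrow e^{it/h_r}w(s)\qquad\text{in }L^2(ds),\text{ as }k\to\infty.
\]
Integrating against $\frac12e^{-|t|}dt$ gives \eqref{eq:symbol}. Since $k'_j/k_j\to1$, the same argument gives
\[
\chi_{-k'_j}(1+k_j^{-2}A'_r)^{-1}\chi_{k'_j}\longrightarrow\big(1+(h_r')^{-2}\big)^{-1}.
\]
The operator $V$ intertwines the two resolvents, and the conjugated resolvents are self-adjoint for large $j$. We can therefore pass to the weak limit, and find that $G$ intertwines $(1+h_r^{-2})^{-1}$ with $(1+(h_r')^{-2})^{-1}$. By functional calculus, $Gh_r=h_r'G$.

\medskip\noindent\emph{Step 3: comparison of Fourier coefficients.} Extend the Fourier coefficients $\hat h_r$ and $\hat h'_r$ by zero outside $\Lambda$ and $\Lambda'$, respectively. Steps 1 and 2 say that
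\begin{equation}\label{eq:fourier}
c_{n'}\,\hat h_r(n'-n)=c_n\,\hat h'_r(n'-n),\qquad n\in\Lambda,\ n'\in\Lambda'.
\end{equation}
Taking $n=0$, and then $n'=0$, shows that $\hat h_r$ and $\hat h_r'$ have the same support. Let $D\subseteq\Lambda\cap\Lambda'$ be the union of these supports over $r$. It is symmetric, since $h$ is real.

If $m\in D$ and $c_n\ne0$, then \eqref{eq:fourier} shows that $c_{n+m}/c_n$ is nonzero and independent of $n$. Hence $n\mapsto c_n/c_0$ is a homomorphism from the cyclic group generated by $D$ to $\C\setminus\{0\}$. It is bounded, so it equals $e^{in\theta}$ for some $\theta\in\R$. By \eqref{eq:fourier}, $\hat h_r'(m)=e^{im\theta}\hat h_r(m)$ for all $r$ and $m$. That is, $h'_r(y)=h_r(y+\theta)$, which is (a).

\subsection{The compact case}

Say that a function of two variables has \emph{finite rank} if it is a finite sum of products $a(r)b(y)$. Its \emph{rank} is the least number of terms needed.

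\begin{lem}\label{lem:rank}
Let $\psi$ be a positive continuous function on a rectangle. If $\psi$ and $\psi^{-4}$ both have finite rank, then $\psi$ has rank one on some subrectangle.
\end{lem}

\begin{proof}
After shrinking the rectangle, we may assume that $\psi$ has the same rank $k$ on all subrectangles. Suppose that $k\ge2$. Write $\psi(r,y)=a(r)\cdot b(y)$, where $a,b$ are continuous curves in $\C^k$ and the product is bilinear. The image of every subinterval under $a$ or $b$ spans $\C^k$.

Let $Y_1,Y_2\subseteq\C^k$ be the Zariski closures of the complex cones over the two curves. By the descending chain condition, we can shrink the rectangle so that no further shrinking decreases $Y_1$ or $Y_2$. Then both are irreducible: by Baire's theorem, some irreducible component contains the image of a subinterval. An irreducible cone which spans $\C^k$ is not a line, so $\dim Y_1,\dim Y_2\ge2$.

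Let $m$ be the rank of $\psi^{-4}$. Choose points $a_1,\dots,a_m$ and $b_1,\dots,b_m$ on the two curves for which the matrix $U_{ij}=(a_i\cdot b_j)^{-4}$ is invertible. For $a$ and $b$ on the curves,
\[
(a\cdot b)^{-4}=\sum_{i,j}(a\cdot b_j)^{-4}\,(U^{-1})_{ji}\,(a_i\cdot b)^{-4}.
\]
Clearing denominators gives a bihomogeneous polynomial identity
\[
\prod_j(a\cdot b_j)^4\prod_i(a_i\cdot b)^4=(a\cdot b)^4\,P(a,b),
\]
which therefore holds on all of $Y_1\times Y_2$.

The set $\{a\cdot b=0\}$ is a nonempty proper subset of the irreducible variety $Y_1\times Y_2$. By Krull's principal ideal theorem, it has an irreducible component of codimension one. By the identity, one of the linear factors on the left vanishes on this component. By symmetry we may assume that the factor is $a\cdot b_j$. This factor does not vanish identically on $Y_1$, because $\psi>0$. So the component has the form $Y\times Y_2$, with $\dim Y=\dim Y_1-1\ge1$. But then every $a\in Y$ annihilates $Y_2$, which spans $\C^k$. Hence $Y=\{0\}$, a contradiction.
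\end{proof}

Suppose now that $V$ is compact. We prove (b). Let $\mathcal K$ be the space of real-valued functions $v$ with $V^*Vv=v$. It is finite-dimensional and contains every $\psi_r$, including $\psi_0=\one$. The operator $V^*V$ commutes with the resolvents of the real operators $A_r$. So $\mathcal K$ lies in the domain of every $A_r$, and $A_r\mathcal K\subseteq\mathcal K$. In particular $\mathcal K\subseteq H^2(\Gamma)\subseteq C^1(\Gamma)$, and $r\mapsto\psi_r$ is a smooth curve in $C^1(\Gamma)$.

From \eqref{eq:form},
\[
A_rv=-\psi_r^{-1}\partial_y\big(h_r^{-1}\partial_y(v/\psi_r)\big)+W_rv .
\]
For $v\in\mathcal K$, Lagrange's identity then gives
\[
\partial_y\big(\psi_r^{-4}\,\partial_yv\big)=v\,A_r\one-A_rv\ \in\ v\mathcal K+\mathcal K .
\]
Consequently, for each fixed $v\in\mathcal K$, the functions $\psi_r^{-4}\partial_yv$, $r\in I$, span a finite-dimensional space.

Assume that $\psi$ depends on $y$ on some component. Since $\psi_0=\one$, the continuous function $\partial_r\partial_y\log\psi$ is nonzero throughout some rectangle. This rectangle contains a point $(r_1,y_1)$ at which $\partial_y\psi\ne0$. Take $v=\psi_{r_1}$, and shrink the interval of $y$ so that $\partial_yv$ does not vanish on it. Then both $\psi$ and $\psi^{-4}$ have finite rank on the rectangle. By Lemma \ref{lem:rank}, $\psi$ is a product on a subrectangle. There $\partial_r\partial_y\log\psi=0$, a contradiction.

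So $h$ is independent of $y$ on each component of $\Gamma$. The same argument with $VV^*$ applies to $h'$. The indicator of each component is then an eigenvector of $A_r$, or of $A'_r$, and its eigenvalue is the value of $W_r$, or of $W_r'$, on that component. Since $V\one=c\one$, there are components with $\ip{V\one_{\Gamma_1}}{\one_{\Gamma_1'}}\ne0$. The two eigenvalues must then agree for every $r$. This is (b), and Lemma \ref{lem:band} is proved. \qed

\section{Other directions and open questions}\label{sec:open}

Semicontinuity was used to recover $f$ from the essential supports of its sublevel sets. If a set and its complement both have positive measure in every ball, these supports carry no information.

\begin{question}
Does Theorem \ref{thm:surfaces} hold for all bounded measurable functions which are not almost everywhere constant?
\end{question}

Every example of failure in higher dimensions must be foliated. It is natural to look for manifolds on which there are no such examples.

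\begin{question}
Is the family of non-constant sceneries on negatively curved manifolds, of all dimensions, reconstructible?
\end{question}

In Proposition \ref{prop:three}, the trace sees only a finite-dimensional space of functions along each leaf.

\begin{question}
Are common Markov quotients and finite-dimensional invariant subspaces along the leaves the only sources of indistinguishable pairs?
\end{question}

Finally, our proof goes through unique continuation, and gives no bound on the observation time.

\begin{question}
Under bounds on curvature, diameter and injectivity radius, and on the regularity of $f$, how long must the trace be observed in order to recover a surface and its scenery to a given accuracy?
\end{question}

\end{document}
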